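\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\cal T}}
\newcommand{\Gt}{\tilde{\Gamma}}
\newcommand{\qt}{\tilde{q}}
\newcommand{\et}{\tilde{e}}
\newcommand{\zt}{\tilde{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{{\tt a}}
\newcommand{\lb}{{\tt b}}
\newcommand{\lc}{{\tt c}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\ra}{\rightarrow}
\newcommand{\m}{\medskip}
\newcommand{\qed}{\hspace{\fill}$\square$}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newenvironment{example}{\noindent\refstepcounter{equation}{\bf Example \theequation} }{}

\title{Shape Tiling of Squares by Rectangles\\ is Undecidable}
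\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $c_1,\dots,c_n$ be positive real algebraic numbers. We show that no
algorithm decides whether a square can be cut into finitely many
rectangles whose ratios of width to height are among the $c_i$, even
when $n$ is a suitable fixed number. More precisely, for every
recursively enumerable set $H$ there are a finite list of ratios and a
quadratic polynomial $P$ such that the $P(m)\times1$ rectangle can be
tiled with these ratios exactly when $m\in H$. Thus the tiling problem
posed by Freiling, Laczkovich and Rinne and by Keating and King has no
algorithmic solution. The proof uses Galois conjugation to force the
scale factors of the tiles to be rational, and a counting argument to
show that tilings behave like nested pinwheels, which multiply matrices.
\end{abstract}

\section{Introduction} \label{intro}

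Dehn showed in \cite{dehn} that squares tile a rectangle exactly when
its sides are commensurable. Define the {\em ratio} of a rectangle to be
its width divided by its height. Freiling and Rinne \cite{fr} and
Laczkovich and Szekeres \cite{ls} proved that a square can be tiled by
rectangles of ratios $c$ and $1/c$ if and only if $c$ is algebraic and
all its conjugates have positive real part. These theorems led to the
following question, posed in \cite[p.\,218]{flr} and \cite[p.\,3]{kk}
and restated in \cite[Problem~1.2]{ps}: Which rectangles can be tiled by
rectangles of given ratios $c_1,\dots,c_n$?

If tiles may carry weights from $\Z$ the answer is known. By
\cite{kk}, a rectangle of ratio $c$ has such a signed tiling if and only
if $c/c_1$ lies in the field $\Q(c_2/c_1,\dots,c_n/c_1)$. In \cite{k}
Keating determined which weighted polyominoes give a signed tiling of a
square by rescaled copies. Much less is known about ordinary tilings.
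The case $n=2$ is treated in \cite{flr}, and Sharov \cite{sh} settled the
case where the $c_i$ lie in a quadratic field and the tiles may be
rotated. For general $n$, Prasolov and Skopenkov \cite{ps} found a
necessary condition, and pointed out that even its converse would not
give an algorithm. Here we prove that there is no algorithm.

All our rectangles are closed and have sides parallel to the axes. An
$a\times b$ rectangle has width $a$ and height $b$. A {\em tiling} of a
rectangle $R$ is a finite set of rectangles, called {\em tiles}, with
disjoint interiors and union $R$. As in \cite{k}, we write $T(\rho)$ for
the rescaling of $T$ by a factor $\rho>0$. Let $\T$ be a set of
rectangles, called {\em prototiles}. We say that $\T$ {\em shapetiles}
$R$ if $R$ has a tiling in which every tile is a translate of some
$T(\rho)$ with $T\in\T$. If all the {\em scale factors} $\rho$ can be
taken rational we say that $\T(\Q)$ {\em tiles} $R$. Prototiles may not
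be rotated, except in Section~\ref{rotations}.

Our main result, Theorem~\ref{main}, says that for every recursively
enumerable set $H$ of positive integers there are a finite set $\T$ of
rectangles with algebraic sides and positive algebraic numbers
$\alpha,\beta,\gamma$ such that $\T$ shapetiles the
$(\alpha+\beta m+\gamma m^2)\times1$ rectangle if and only if $m\in H$.
So the question above is undecidable for one particular list
$c_1,\dots,c_n$. It follows that one cannot decide whether a given list
of rectangles shapetiles a square. In Section~\ref{rotations} we show
that the main result still holds when rotations are allowed. We also give
an effective criterion for the one remaining variant, in which rotations
are allowed and the rectangle to be tiled is a square.

The closest earlier undecidability result is due to Yang \cite{yang},
who proved that one cannot decide whether a square can be tiled by
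similar copies of given polyominoes. His tiles have interlocking
boundaries which fix their relative sizes and positions. Rectangles can
slide along one another and can be subdivided at will, so we need a
different source of rigidity. Several of our tools are classical.
Lemma~\ref{tensor} is a form of Dehn's invariant and of the electrical
method of \cite{bsst}. Galois conjugation was applied to such tilings in
\cite{fr,ls}, and the proof of Proposition~\ref{force} is a version of
the principle of least energy for electrical networks. The count in
Lemma~\ref{colors} is in the spirit of the weight test of group theory
\cite{ger}. The encoding of Post's correspondence problem by matrices
goes back to Paterson \cite{pat}, and passing to tensor squares is a
standard device in that subject.

\section{Tensors and tiling} \label{tensors}

Fix a tiling of a rectangle $R$. The four sides of $R$ are the {\em
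boundary segments} of the tiling. The {\em interior horizontal segments}
are the connected components of the union of the horizontal sides of the
tiles, other than the top and bottom of $R$. The {\em interior vertical
segments} are defined in the same way, except that we cut them at each
point where four tiles meet. Thus two segments never cross.

Each side of a tile is contained in exactly one segment, and we say that
the tile {\em lies on} that segment. The tiles on an interior segment,
whether horizontal or vertical, form two {\em rows}, one on each side.
Each row covers the segment exactly. A boundary segment has one row. A
{\em junction} of a segment is a pair of consecutive tiles in one of its
rows. By looking at the points where tiles have corners we get the
following two facts.
\begin{enumerate}
\item[(S1)] Two tiles with a point in common lie on a common segment.
\item[(S2)] Each end of an interior segment $s$ is an interior point of
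a perpendicular segment $s'$, and the two tiles on $s$ at this end form a
junction of $s'$. This gives a bijection between the ends of the
interior segments and the junctions of all the segments.
\end{enumerate}

\begin{lemma} \label{tensor}
Let $X$ and $Y$ be vector spaces over $\Q$, and assign vectors
$a_t\in X$ and $b_t\in Y$ to each tile $t$. Assume that the $a_t$ have
the same sum over the two rows of each interior horizontal segment, and
that the $b_t$ have the same sum over the two rows of each interior
vertical segment. Let $A$ be the sum of the $a_t$ along the top of $R$,
and let $B$ be the sum of the $b_t$ along the left side of $R$. Then
\[\sum_t a_t\otimes b_t\;=\;A\otimes B.\]
\end{lemma}

\proof Given a horizontal segment $s$, choose a vertical line which
meets $s$ and contains no side of a tile. Let $y(s)$ be the sum of the
$b_t$ over the tiles which this line meets below $s$. When the line moves
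across a vertical segment below $s$, one row of that segment is replaced
by the other. So $y(s)$ does not depend on the line. If the top and
bottom of $t$ lie in $s$ and $s'$ then $b_t=y(s)-y(s')$. Substitute this
into the sum and collect the terms containing each $y(s)$. The interior
segments contribute 0, the bottom of $R$ has $y=0$, and the top of $R$
contributes $A\otimes B$.~\qed

\begin{cor} \label{dehn}
Suppose an $A\times B$ rectangle is tiled by rectangles $w_t\times h_t$.
Then for all $\Q$-linear maps $\phi,\psi:\R\ra\C$ we have
$\sum_t\phi(w_t)\psi(h_t)=\phi(A)\psi(B)$.
\end{cor}

To construct tilings we will use only the next lemma and the example
which follows it.

\begin{lemma} \label{grid}
If $\T(\Q)$ tiles the $a\times b$ and $a'\times b$ rectangles, then it
tiles the $(a+a')\times b$ rectangle, and it tiles the $ra\times sb$
rectangle for all positive $r,s\in\Q$. The same holds for shapetiling.
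\end{lemma}

\proof For the first claim place the two tilings side by side. If $k$ is
a common denominator of $r$ and $s$ then the $ra\times sb$ rectangle is a
grid of $(a/k)\times(b/k)$ rectangles.~\qed \m

\begin{example} \label{pinwheel}
Let $o,c,p,o',c',p'$ be positive numbers with $o>c+p$ and $o'>c'+p'$.
The four rectangles
\[(o+\eps c+\eta p)\times(o'-\eps c'+\eps\eta p'),\qquad
\eps,\eta\in\{1,-1\},\]
together with a $2c\times2c'$ rectangle, tile a $2o\times2o'$ rectangle.
The arrangement is the pinwheel of Figure~\ref{fig}.
\end{example}

\begin{figure}[ht]
\begin{center}
\begin{picture}(180,120)
\put(0,0){\line(1,0){180}}
\put(0,120){\line(1,0){180}}
\put(0,0){\line(0,1){120}}
\put(180,0){\line(0,1){120}}
\put(0,75){\line(1,0){130}}
\put(130,35){\line(0,1){85}}
\put(70,35){\line(1,0){110}}
\put(70,0){\line(0,1){75}}
\put(65,97){\makebox(0,0){$(+,+)$}}
\put(155,77){\makebox(0,0){$(-,-)$}}
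\put(125,17){\makebox(0,0){$(+,-)$}}
\put(35,37){\makebox(0,0){$(-,+)$}}
\put(100,55){\makebox(0,0){$2c\times2c'$}}
\end{picture}
\end{center}
\caption{A pinwheel. The outer tiles are labeled by $(\eps,\eta)$.}
\label{fig}
\end{figure}

\section{Tiling with rational scale factors} \label{rational}

In this section we build prototiles which multiply matrices. Let
$V=\Q^D$, with standard basis $v_1,\dots,v_D$, and let $\|u\|$ be the sum
of the coordinates of $u\in V$. A {\em matrix system} consists of the
following data.
\begin{enumerate}
\item A finite connected directed graph $\Gamma$ with two distinguished
vertices $q_0$ and $q_*$, possibly equal. We require that $\Gamma$ have no
cycle of length at most 6, even when directions are ignored. In
particular it has no loops or multiple edges.
\item For each edge $e$, a nonnegative rational $D\times D$ matrix $M_e$
with no zero column.
\item A nonzero nonnegative vector $v_*\in V$.
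\end{enumerate}
For a vertex $q$, let $C_q$ be the set of nonnegative rational
combinations of the vectors $M_{e_1}\cdots M_{e_k}v_*$, where
$e_1,\dots,e_k$ is a directed walk from $q$ to $q_*$. The empty walk is
allowed when $q=q_*$. Distances in graphs will always ignore directions.

For each vertex or edge $z$ of $\Gamma$ choose a $\Q$-linear map
$x_z:V\ra\R$ and a real number $y_z$. We require that the numbers
$x_z(v_j)$, for all $z$ and $j$, be linearly independent over $\Q$, that
the numbers $y_z$ be linearly independent over $\Q$, and that all these
numbers lie in the interval $(1,2)$. Fix an integer $L\geq4$ such that
$L\|M_ev_j\|\geq4$ for all $e$ and $j$.

For each edge $e$ from $q$ to $q'$, each $1\leq j\leq D$, and each pair of
signs $\eps,\eta$, let $T(e,j,\eps,\eta)$ be the rectangle
\begin{equation} \label{proto}
\bigl(Lx_q(M_ev_j)+\eps x_{q'}(v_j)+\eta x_e(v_j)\bigr)\times
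\bigl(Ly_q-\eps y_{q'}+\eps\eta y_e\bigr).
\end{equation}
Both sides are positive by the choice of $L$. We give this prototile the
{\em color} $q$. Let $T_*$ be the $x_{q_*}(v_*)\times y_{q_*}$ rectangle,
with color $q_*$. Let $\T$ be the set of all these prototiles.

\begin{theorem} \label{Q}
Let $u\in V$ be nonzero and nonnegative. Then $\T(\Q)$ tiles the
$x_{q_0}(u)\times y_{q_0}$ rectangle if and only if $u\in C_{q_0}$.
\end{theorem}

\proof We first show that $\T(\Q)$ tiles $x_q(u)\times y_q$ for every
vertex $q$ and every nonzero $u\in C_q$. By Lemma~\ref{grid} we may
assume that $u=M_{e_1}\cdots M_{e_k}v_*$. If $k=0$ the rectangle is $T_*$.
Otherwise write $u=M_eu'$, where $e=e_1$ goes from $q$ to $q'$. By
induction on $k$ we may assume that $\T(\Q)$ tiles
$x_{q'}(u')\times y_{q'}$. Since $u'$ is a nonnegative combination of the
$v_j$, Lemma~\ref{grid} shows that $\T(\Q)$ tiles the four rectangles
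obtained by putting $u'$ in place of $v_j$ in (\ref{proto}). It also tiles
$2x_{q'}(u')\times2y_{q'}$. By Example~\ref{pinwheel} these five
rectangles tile $2Lx_q(u)\times2Ly_q$, and the claim follows by
rescaling.

For the converse, fix a tiling of the $x_{q_0}(u)\times y_{q_0}$
rectangle $R$. For each tile $t$ fix a prototile $T_t$ and a rational
number $\lambda_t$ such that $t$ is a translate of $T_t(\lambda_t)$, and
give $t$ the color of $T_t$. The tiling need not consist of pinwheels, but
its colors are strongly restricted.

\begin{lemma} \label{colors}
Every tile on a boundary segment has color $q_0$. The colors of two tiles
on the same segment are at distance at most 2 in $\Gamma$.
\end{lemma}

\proof For a vertex $q$ define a linear functional $f_q$ on the span of
the $x_z(v_j)$ by setting $f_q(x_q(w))=\|w\|$, and $f_q(x_z(w))=0$ for
$z\not=q$. Let $g_q$ be the functional on the span of the $y_z$ which
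takes the coefficient of $y_q$. If a tile has color $q$ then $f_q$ is
positive on its width and $g_q$ is positive on its height. If it has color
$p\not=q$ then both values are 0, unless there is an edge from $p$ to $q$.

Let $s$ be an interior segment. Call a color {\em two-sided} if it occurs
in both rows of $s$. Suppose $q$ occurs in only one row. The two rows have
the same length, so by applying $f_q$ or $g_q$ we see that some color $p$
with an edge from $p$ to $q$ occurs on $s$. We can continue backwards in
this way until we reach a two-sided color. As $\Gamma$ has no short
cycles, we get:
\begin{enumerate}
\item[($*$)] If at most four colors occur on $s$, then each of them can
be reached from a two-sided color by a directed path whose vertices all
occur on $s$.
\end{enumerate}

For any segment $s$ let $k(s)$ be the number of junctions of $s$ whose
two tiles have different colors. For an interior segment let
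$l(s)\leq2$ be the number of ends of $s$ at which the two tiles have
different colors. By (S2) we have
\begin{equation} \label{count}
\sum_{\text{all }s}k(s)\;=\;\sum_{\text{interior }s}l(s).
\end{equation}
We claim that $k(s)\geq l(s)$ for each interior $s$. We may assume
$k(s)\leq2$. Then at most four colors occur on $s$, so by ($*$) there is a
two-sided color. Mark one tile of this color in each row. At an end
counted by $l(s)$, one of the two end tiles differs in color from the
marked tile in its row, so the color changes at some junction between
them. The junctions found for the two ends are distinct, since they lie
in different rows or on opposite sides of a marked tile. This proves the
claim.

It now follows from (\ref{count}) that $k(s)=0$ for every boundary
segment, and that $k(s)=l(s)\leq2$ for every interior segment. Hence all
the tiles along the boundary have the same color $q$. Applying $f_q$ to
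the top of $R$ gives $f_q(x_{q_0}(u))>0$, so $q=q_0$.

Call a segment {\em bad} if it carries two colors at distance greater
than 2. A bad segment $s$ is interior. It has $k(s)\leq2$ and a two-sided
color, so it carries at most three colors. If only one of them were
two-sided, then by ($*$) they would span a connected subgraph of $\Gamma$,
and $s$ would not be bad. So $s$ has two two-sided colors. Each row then
has exactly one change of color, there is no third color, and
$l(s)=k(s)=2$. Therefore both colors appear at each end of $s$. By (S2),
each end of $s$ is an interior point of another bad segment.

If there are bad segments, choose a point on one of them for which the
sum of the two coordinates is as large as possible. This point is an end
of a bad segment, and it is not an interior point of any bad segment.
This is a contradiction.~\qed \m

Let $\Gt$ be the universal cover of $\Gamma$. It is a tree, and its edges
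inherit directions and matrices from $\Gamma$. Since $\Gamma$ has no cycle
of length at most 6, two distinct vertices of $\Gt$ over the same vertex
of $\Gamma$ are at distance at least 7.

\begin{lemma} \label{lift}
One can choose for each tile $t$ a vertex $\qt(t)$ of $\Gt$ over the
color of $t$, so that $\qt(t)$ and $\qt(t')$ are at distance at most 2
whenever $t$ and $t'$ lie on a common segment.
\end{lemma}

\proof Let $\cal N$ be the simplicial complex whose simplices are the
sets of tiles having a point in common. The tiles are subcomplexes of a
triangulation of $R$, and their nonempty intersections are convex. By the
nerve theorem \cite[Th.\,10.6]{bj}, $\cal N$ is homotopy equivalent to
$R$, so it is simply connected. Map each vertex of $\cal N$ to its color.
By (S1) and Lemma~\ref{colors} we can map each edge of $\cal N$ to a path
of length at most 2 in $\Gamma$. The boundary of a triangle goes to a
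closed walk of length at most 6, which is null-homotopic. So the map
extends to the 2-skeleton of $\cal N$, and therefore lifts to $\Gt$. This
defines $\qt(t)$, and intersecting tiles get vertices at distance at most
2.

Now let $t,t',t''$ lie on one segment. Suppose that $\qt(t')$ is within
distance 2 of $\qt(t)$ and that $t''$ meets $t'$. Then $\qt(t'')$ is
within distance 4 of $\qt(t)$. By Lemma~\ref{colors} some vertex over the
color of $t''$ is within distance 2 of $\qt(t)$. That vertex is within
distance 6 of $\qt(t'')$, so it equals $\qt(t'')$. Any two tiles on a
segment are joined by a chain of intersecting tiles on that segment, so
the lemma follows by induction.~\qed \m

In particular, tiles of the same color on a common segment have the same
vertex. So all the tiles along the boundary of $R$ have the same vertex
$r$, which lies over $q_0$.

We next lift the widths and heights of the tiles. Let $X$ be a direct sum
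of copies of $V$, one for each vertex or edge $\zt$ of $\Gt$, and write
$x_{\zt}(w)$ for the vector $w$ in the summand belonging to $\zt$. Let $Y$
be the $\Q$-vector space with basis $\{y_{\zt}\}$. Replacing each $\zt$ by
its image in $\Gamma$ defines linear maps $X\ra\R$ and $Y\ra\R$.

Let $t$ be a tile and set $\qt=\qt(t)$. If $T_t=T(e,j,\eps,\eta)$, let
$\et$ be the edge over $e$ which leaves $\qt$, and let $\qt'$ be its head.
We say that $t$ {\em belongs to} $\et$, and we define
\begin{align*}
a_t&=\lambda_t\bigl(Lx_{\qt}(M_ev_j)+\eps x_{\qt'}(v_j)
+\eta x_{\et}(v_j)\bigr),\\
b_t&=\lambda_t\bigl(Ly_{\qt}-\eps y_{\qt'}+\eps\eta y_{\et}\bigr).
\end{align*}
If $T_t=T_*$ we define $a_t=\lambda_tx_{\qt}(v_*)$ and
$b_t=\lambda_ty_{\qt}$. In both cases $a_t$ and $b_t$ map to the width and
height of $t$.

Consider the vertices and edges of $\Gt$ which appear in $a_t$ and $b_t$
for the tiles on one segment. By Lemma~\ref{lift} these vertices are
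within distance 4 of one another. So distinct vertices among them have
distinct images in $\Gamma$, and the same is then true of the edges. By
the linear independence of the $x_z(v_j)$ and of the $y_z$, the maps
$X\ra\R$ and $Y\ra\R$ are injective on the sums of the corresponding
summands. Since the two rows of an interior segment have the same length,
the hypotheses of Lemma~\ref{tensor} hold. The same injectivity, applied
to the top and left sides of $R$, gives $A=x_r(u)$ and $B=y_r$. Hence
\begin{equation} \label{lifted}
\sum_ta_t\otimes b_t\;=\;x_r(u)\otimes y_r.
\end{equation}

Fix an edge $\et$ from $\qt$ to $\qt'$. Let $w^{\eps\eta}\in V$ be the sum
of the vectors $\lambda_t^2v_j$ over all $j$ and all tiles $t$ which
belong to $\et$ and have $T_t=T(e,j,\eps,\eta)$. The tiles belonging to
$\et$ contribute
\begin{equation} \label{edge}
\sum_{\eps,\eta}\bigl(Lx_{\qt}(M_ew^{\eps\eta})+\eps x_{\qt'}(w^{\eps\eta})
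+\eta x_{\et}(w^{\eps\eta})\bigr)\otimes
\bigl(Ly_{\qt}-\eps y_{\qt'}+\eps\eta y_{\et}\bigr)
\end{equation}
to the left side of (\ref{lifted}). No other term of (\ref{lifted})
involves $x_{\et}$. Taking the $x_{\et}$-parts of the coefficients of
$y_{\qt}$, $y_{\qt'}$ and $y_{\et}$, we find that
\[\sum_{\eps,\eta}\eta\,w^{\eps\eta}\;=\;
\sum_{\eps,\eta}\eps\eta\,w^{\eps\eta}\;=\;
\sum_{\eps,\eta}\eps\,w^{\eps\eta}\;=\;0.\]
Therefore the four vectors $w^{\eps\eta}$ are equal. Let $w_{\et}$ be
their sum, which is a nonnegative vector. Then (\ref{edge}) reduces to
\[L^2x_{\qt}(M_{\et}w_{\et})\otimes y_{\qt}\;-\;
x_{\qt'}(w_{\et})\otimes y_{\qt'}.\]
Let $\nu_{\qt}$ be the sum of $\lambda_t^2$ over the tiles with $T_t=T_*$
and $\qt(t)=\qt$. This is 0 unless $\qt$ lies over $q_*$. Comparing the
coefficients of $y_{\qt}$ in (\ref{lifted}) gives
\begin{equation} \label{flow}
\nu_{\qt}v_*+L^2\sum_{\et\text{ leaving }\qt}M_{\et}w_{\et}\;=\;
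\sum_{\et\text{ entering }\qt}w_{\et}\;+\;
\begin{cases}u&\text{if }\qt=r,\\0&\text{otherwise.}\end{cases}
\end{equation}

Call $\et$ {\em active} if $w_{\et}\not=0$. There are finitely many active
edges. If an active edge leaves a vertex $\qt\not=r$ then the left side of
(\ref{flow}) is nonzero, because the matrices are nonnegative and have no
zero column. So some active edge enters $\qt$. Walking backwards along
active edges in the tree $\Gt$, we must therefore arrive at $r$. Thus
every active edge points away from $r$. It follows that no active edge
enters $r$, and at most one enters any other vertex.

So the right side of (\ref{flow}) is $u$ when $\qt=r$, and it is $w_{\et}$
when $\qt$ is the head of an active edge $\et$. We have $v_*\in C_{q_*}$,
and $M_eC_{q'}\subset C_q$ for each edge $e$ from $q$ to $q'$. By
induction, beginning with the active edges farthest from $r$, we get
$w_{\et}\in C_q$ whenever the head of $\et$ lies over $q$. Finally
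(\ref{flow}) with $\qt=r$ gives $u\in C_{q_0}$, which proves
Theorem~\ref{Q}.~\qed

\section{Tiling with real scale factors} \label{real}

To apply Theorem~\ref{Q} to shapetiling we must rule out irrational scale
factors. We do this by choosing the widths and heights in suitable number
fields. Let $K\subset\R$ be a totally real number field other than $\Q$,
and denote its inclusion in $\R$ by 1. Call a $\Q$-subspace $X$ of $K$
{\em balanced} if there are real numbers $\mu_\sigma>0$, one for each
embedding $\sigma\not=1$ of $K$ in $\R$, such that
\[x\;=\;\sum_{\sigma\not=1}\mu_\sigma\,\sigma(x)\qquad
\text{for all }x\in X.\]

\begin{lemma} \label{balanced}
A totally real field $K$ of degree $d\geq2$ has a balanced subspace of
dimension $d-1$ with a basis whose conjugates all lie in $(1,2)$.
\end{lemma}

\proof The embeddings of $K$ map the elements of trace 0 onto a dense
subset of the hyperplane in $\R^d$ where the coordinates sum to 0. So
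there is $\xi\in K$ of trace 0 with $\xi<0$ and $\sigma(\xi)>0$ for all
$\sigma\not=1$. The subspace $X=\{x\in K:{\rm Tr}(\xi x)=0\}$ is balanced,
with $\mu_\sigma=-\sigma(\xi)/\xi$. It has a basis of the form
$1,x_2,\dots,x_{d-1}$. For small rational $\delta>0$ the basis
$\frac32,\frac32+\delta x_2,\dots,\frac32+\delta x_{d-1}$ has the required
property.~\qed

\begin{prop} \label{force}
Let $K_1,K_2$ be totally real fields of relatively prime degrees, with
balanced subspaces $X\subset K_1$ and $Y\subset K_2$. Let $\T$ be a set of
rectangles whose widths are totally positive elements of $X$ and whose
heights are totally positive elements of $Y$. Let $R$ be an $A\times B$
rectangle with $A\in X$ and $B\in Y$. Then in any shapetiling of $R$ by
$\T$ all the scale factors are rational.
\end{prop}

\proof Let the tile $t$ be a rescaling of the prototile $a_t\times b_t$
by $\lambda_t$. Set $K=K_1K_2$, and let $\pi:\R\ra K$ be a $K$-linear map
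with $\pi(1)=1$. If some $\lambda_t$ is irrational we can choose $\pi$ so
that $\pi(\lambda_t)$ is irrational. So it is enough to prove that every
$\pi(\lambda_t)$ is rational.

Since the degrees are relatively prime, the embeddings of $K$ correspond
to pairs $(\sigma,\tau)$ of embeddings of $K_1$ and $K_2$. Let
$\lambda_t^{\sigma\tau}\in\R$ be the image of $\pi(\lambda_t)$ under
$(\sigma,\tau)$. Apply Corollary~\ref{dehn} with
$\phi=(\sigma,\tau')\circ\pi$ and $\psi=(\sigma',\tau)\circ\pi$. This gives
\begin{equation} \label{energy}
\sum_t\sigma(a_t)\tau(b_t)\,\lambda_t^{\sigma\tau'}\lambda_t^{\sigma'\tau}
\;=\;\sigma(A)\tau(B)
\end{equation}
for all $\sigma,\sigma',\tau,\tau'$. Taking $\tau'=\tau$, and taking
$\sigma'$ to be first $\sigma$ and then 1, we get
\[\sum_t\sigma(a_t)\tau(b_t)(\lambda_t^{\sigma\tau}-\lambda_t^{1\tau})^2
\;=\;\sum_t\sigma(a_t)\tau(b_t)(\lambda_t^{1\tau})^2-\sigma(A)\tau(B).\]
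Multiply by $\mu_\sigma$ and sum over $\sigma\not=1$. Since $X$ is
balanced the right side becomes
\[\sum_ta_t\,\tau(b_t)(\lambda_t^{1\tau})^2-A\,\tau(B),\]
which is 0 by (\ref{energy}). The left side is a sum of squares with
positive coefficients. Hence $\lambda_t^{\sigma\tau}=\lambda_t^{1\tau}$
for all $t,\sigma,\tau$. Exchanging the roles of widths and heights gives
$\lambda_t^{\sigma\tau}=\lambda_t^{\sigma1}$. So all the conjugates of
$\pi(\lambda_t)$ are equal, and $\pi(\lambda_t)\in\Q$.~\qed

\begin{theorem} \label{main}
Let $H$ be a recursively enumerable set of positive integers. There are a
finite set $\T$ of rectangles with algebraic sides and positive algebraic
numbers $\alpha,\beta,\gamma$ such that, for every integer $m\geq1$, the
set $\T$ shapetiles the $(\alpha+\beta m+\gamma m^2)\times1$ rectangle if
and only if $m\in H$.
\end{theorem}

\proof We start from a standard form of Post's correspondence problem.

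\begin{lemma} \label{post}
There are a finite alphabet containing letters $\la,\lb,\lc$, and pairs
of words $(g_1,h_1),\dots,(g_l,h_l)$, such that an integer $m\geq1$ lies
in $H$ if and only if
\begin{equation} \label{pcp}
g_{i_1}\cdots g_{i_k}\;=\;\la\,\lb^m\lc\,h_{i_1}\cdots h_{i_k}
\end{equation}
for some sequence of indices $i_1,\dots,i_k$.
\end{lemma}

\proof Take a Turing machine which accepts $\lb^m$ exactly when $m\in H$.
The reduction in \cite[proof of Th.\,5.15]{sip} produces a starting pair
$(\lc,\lc\la\lb^m\lc)$, where $\la$ is the initial state and $\lc$ is a
separator, and further pairs $(g_i,h_i)$ which depend only on the machine.
There is a match beginning with the starting pair if and only if the
machine accepts, and in that case there is one which does not use the
starting pair again. Canceling the first $\lc$ gives (\ref{pcp}).~\qed \m

Identify the alphabet with the digits $1,\dots,N-1$. For a word
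$g=d_1\cdots d_k$ set $|g|=k$ and $[g]=\sum_id_iN^{-i}$. The map
$g\mapsto[g]$ is injective. It satisfies $[gg']=[g]+N^{-|g|}[g']$ and
$[g]+N^{-|g|}\leq1$. For words $g,h$ and $j\in\{0,1\}$ let $P(g,h,j)$ be
the $4\times4$ matrix of the map
\[(s,x,y,z)\mapsto\bigl(s,\;[g]s+N^{-|g|}x,\;
(1-[h]-N^{-|h|})s+N^{-|h|}y,\;js+z\bigr).\]
This map sends $(1,[g'],1-[h'],z)$ to $(1,[gg'],1-[hh'],z+j)$. Let $F$ be
the matrix of $(s,x,y,z)\mapsto(s,x+y,0,z)$. All these matrices are
nonnegative and have no zero column.

Form a directed graph on three vertices $q_0,q_1,q_*$ with the following
labeled edges, where $\emptyset$ is the empty word:
\[\begin{array}{llcll}
q_0\ra q_1:&FP(\emptyset,\la,0),&\quad&q_1\ra q_1:&P(\emptyset,\lb,1),\\
q_1\ra q_*:&P(\emptyset,\lc,0),&&q_*\ra q_*:&P(g_i,h_i,0)
\quad(1\leq i\leq l).
\end{array}\]
Let $w_*=(1,0,1,0)$. Applying to $w_*$ the products of the matrices along
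the directed walks from $q_0$ to $q_*$, we obtain exactly the vectors
\begin{equation} \label{orbit}
\bigl(1,\;1+[g_{i_1}\cdots g_{i_k}]-
[\la\,\lb^{m'}\lc\,h_{i_1}\cdots h_{i_k}],\;0,\;m'\bigr)
\end{equation}
with $k,m'\geq0$. By Lemma~\ref{post}, for $m\geq1$ the vector
$w(m)=(1,1,0,m)$ is among these if and only if $m\in H$.

We now define a matrix system with $V=\Q^4\otimes\Q^4$ and
$v_*=w_*\otimes w_*$. To get $\Gamma$, replace each edge of the graph
above by a directed path of seven edges. If the old edge had matrix $M$,
give the first new edge the matrix $M\otimes M$ and the other six the
identity. Then $C_{q_0}$ is generated by the vectors $w\otimes w$ with $w$
as in (\ref{orbit}). Set $u(m)=w(m)\otimes w(m)$.

If $m\in H$ then $u(m)\in C_{q_0}$. Suppose conversely that
$u(m)=\sum_i\kappa_i\,w_i\otimes w_i$, with $\kappa_i>0$ and $w_i$ as in
(\ref{orbit}). If a linear functional $\ell$ on $\Q^4$ vanishes at $w(m)$
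then $\sum_i\kappa_i\,\ell(w_i)^2=0$, so $\ell$ vanishes at each $w_i$.
Hence each $w_i$ is a multiple of $w(m)$. The first coordinates are all 1,
so $w_i=w(m)$ and $m\in H$. Thus $u(m)\in C_{q_0}$ if and only if
$m\in H$.

It remains to choose the lengths. Take two distinct odd primes, both
larger than $D=16$ times the total number of vertices and edges of
$\Gamma$. There are totally real fields $K_1,K_2$ of these degrees, for
instance inside cyclotomic fields. By Lemma~\ref{balanced} we can choose
the numbers $x_z(v_j)$ to be linearly independent elements of a balanced
subspace of $K_1$, and the $y_z$ to be linearly independent elements of a
balanced subspace of $K_2$, so that all their conjugates lie in $(1,2)$.
Let $\T$ be the set of prototiles of Section~\ref{rational}. The estimate
which shows that their sides are positive applies to each conjugate, so
the sides are totally positive.

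Let $R_m$ be the $x_{q_0}(u(m))\times y_{q_0}$ rectangle. By
Proposition~\ref{force}, $\T$ shapetiles $R_m$ if and only if $\T(\Q)$
tiles $R_m$. By Theorem~\ref{Q} this holds if and only if
$u(m)\in C_{q_0}$, that is, if and only if $m\in H$. Finally, $u(m)$ is a
quadratic polynomial in $m$ whose three coefficients are nonzero
nonnegative vectors. So the ratio of $R_m$ has the form
$\alpha+\beta m+\gamma m^2$ with $\alpha,\beta,\gamma$ positive and
algebraic.~\qed

\begin{cor} \label{square}
There is an integer $n$ for which no algorithm decides, given positive
real algebraic numbers $c_1,\dots,c_n$, whether a square can be tiled by
rectangles whose ratios are among $c_1,\dots,c_n$.
\end{cor}

\proof Apply Theorem~\ref{main} to a set $H$ which is recursively
enumerable but not recursive. Let $r_1,\dots,r_n$ be the ratios of the
prototiles. Given $m$, set $c_i=r_i/(\alpha+\beta m+\gamma m^2)$. A
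horizontal stretch shows that a square can be tiled with these ratios if
and only if $m\in H$.~\qed \m

For a given $k$, the existence of a tiling with at most $k$ tiles is a
sentence in the theory of real closed fields, which is decidable. So the
number of tiles needed in Corollary~\ref{square} is not bounded by any
computable function of the input. We have not tried to minimize $n$, and
we do not know whether the problem is decidable for $n=3$. \m

\begin{example}
Let $\Gamma$ be a directed cycle of length 7 with $q_0=q_*$. Let one edge
have the diagonal matrix with entries $1,2,4$, let the others have the
identity, and set $v_*=(1,1,1)$. Then $C_{q_0}$ is generated by the
vectors $(1,2^k,4^k)$ with $k\geq0$. Since a parabola is strictly convex,
$(1,m,m^2)$ lies in $C_{q_0}$ only when $m$ is a power of 2. Choosing the
lengths as in the proof of Theorem~\ref{main}, we get 85 rectangles which
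shapetile $(\alpha+\beta m+\gamma m^2)\times1$ exactly when $m$ is a power
of 2. No polynomial of degree 1 could be used here, since by
Lemma~\ref{grid} the corresponding set of integers $m$ would be an
interval.
\end{example} \m

\begin{example}
Let $H$ in Theorem~\ref{main} have at least three elements. By
interpolation, each number $\alpha+\beta m+\gamma m^2$ is a rational
combination of three ratios which can be tiled. By the criterion of
\cite{kk}, every rectangle in the family then has a $\Z$-weighted tiling.
So the obstruction for $m\notin H$ is invisible to the invariants of
signed tilings used in \cite{k,kk}.
\end{example}

\section{Tiling with rotations} \label{rotations}

We now allow prototiles to be turned through a right angle, so that the
ratio $1/c$ is available along with $c$.

\begin{theorem} \label{rot}
Theorem~\ref{main} remains true when the prototiles may be rotated.
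\end{theorem}

\proof Take $\T,\alpha,\beta,\gamma$ from Theorem~\ref{main}, and let
$K\subset\R$ be a number field containing $\alpha,\beta,\gamma$ and the
ratios $c_1,\dots,c_n$ of the prototiles. Choose a prime $p$ with
$\sqrt p\notin K$, and set $\omega=p+\sqrt p$ and $\theta=\omega^{-1/2}$.
Multiply the widths of the prototiles, and the numbers
$\alpha,\beta,\gamma$, by $\theta$. If we allow rotations and then undo
this stretch, the available ratios are the $c_i$ and the $\omega/c_i$. So
it is enough to show that, for $c\in K$, a tiling of the $c\times1$
rectangle with these ratios has no tile of ratio $\omega/c_i$.

Let $\sigma$ be the nontrivial automorphism of $K(\sqrt p)$ over $K$, and
let $\pi:\R\ra K(\sqrt p)$ be $K(\sqrt p)$-linear with $\pi(1)=1$. Let the
tile $t$ have ratio $r_t$ and height $h_t$. Set $r_t'=\sigma(r_t)$ and
$h_t'=\sigma(\pi(h_t))$. Corollary~\ref{dehn}, with each of $\phi$ and
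$\psi$ equal to the identity or to $\sigma\circ\pi$, gives
\[\sum_tr_th_t^2\;=\;\sum_tr_t'h_t'h_t\;=\;\sum_tr_t'(h_t')^2\;=\;c.\]
It follows that
\[\sum_tr_t'(h_t-h_t')^2\;=\;\sum_t(r_t'-r_t)h_t^2.\]
We have $r_t'=r_t$ if $r_t=c_i$, and $0<r_t'<r_t$ if $r_t=\omega/c_i$. The
left side is nonnegative, so the second case does not occur.~\qed \m

In contrast, Corollary~\ref{square} fails when rotations are allowed. The
following criterion is the theorem of \cite{fr,ls} when $n=1$, and it
follows from \cite{sh} when $K$ is quadratic. We deduce the general case
from the case $n=1$.

\begin{prop} \label{criterion}
Let $c_1,\dots,c_n$ be positive real algebraic numbers and set
$K=\Q(c_1,\dots,c_n)$. A square can be tiled by rectangles with ratios
among $c_1^{\pm1},\dots,c_n^{\pm1}$ if and only if for every embedding
$\sigma:K\ra\C$ some $\sigma(c_i)$ has positive real part.
\end{prop}

\proof Suppose the unit square is tiled by rectangles with ratios $r_t$
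and heights $h_t$. Let $\pi:\R\ra K$ be $K$-linear with $\pi(1)=1$. Apply
Corollary~\ref{dehn} to $\sigma\circ\pi$ and its complex conjugate. We get
$\sum_t\sigma(r_t)\,|\sigma(\pi(h_t))|^2=1$, so some $\sigma(r_t)$ has
positive real part. Hence so does some $\sigma(c_i)$.

Assume conversely that the condition holds. Let $S$ be the set of
$f\in K$ which are ratios of rectangles that can be tiled. It is closed
under sums, reciprocals, and multiplication by positive rationals. For
$f\in S$ set $\Phi(f)=(f-1)/(f+1)$. If $f,f'\in S$ then
\[f''\;=\;\frac1{f+f'}+\frac1{1/f+1/f'}\]
lies in $S$, and $\Phi(f'')=\Phi(f)\Phi(f')$. So $\Phi(S)$ is closed under
multiplication.

There are no embeddings $\sigma,\tau$ with $\tau(c_i)=-\sigma(c_i)$ for
all $i$. Otherwise, composing $\tau$ with an automorphism of
$\overline{\Q}$ which extends $\sigma^{-1}$ would give an embedding taking
each $c_i$ to $-c_i$. So for each $\sigma$ we can choose a positive
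rational combination $g$ of the $c_i$ such that $\sigma(g)$ has positive
real part and $\sigma(g)+\tau(g)\not=0$ for every embedding $\tau$. For
positive rationals $u,v$ the number $f_\sigma=(g^2+v)/(ug)$ lies in $S$,
and
\[\Phi(f_\sigma)\;=\;\frac{g^2-ug+v}{g^2+ug+v}.\]
Let $(u,v)$ approach $(2\,{\rm Re}\,\sigma(g),|\sigma(g)|^2)$. The image
of the denominator under $\tau$ approaches
$(\tau(g)+\sigma(g))(\tau(g)+\overline{\sigma(g)})$, which is not 0. So
all the conjugates of $\Phi(f_\sigma)$ stay bounded, while
$\sigma(\Phi(f_\sigma))$ tends to 0.

Taking the product over all $\sigma$, we find $f\in S$ such that every
conjugate of $\Phi(f)$ has absolute value less than 1. Equivalently, every
conjugate of $f$ has positive real part. By \cite{fr,ls} a square can be
tiled by rectangles of ratios $f$ and $1/f$, and both of these lie in
$S$.~\qed \m

\begin{example}
Every embedding of $\Q(\sqrt2,\sqrt3)$ fixes at least one of
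$\sqrt2,\sqrt3,\sqrt6$. So a square can be tiled by rectangles similar to
$\sqrt2\times1$, $\sqrt3\times1$ and $\sqrt6\times1$. No two of these
shapes are enough, since some embedding changes the signs of any two of
the three numbers.
\end{example}

\end{document}
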